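\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}

\title[Sharp symbol conditions on the Sierpinski gasket]{Sharp Symbol Conditions for Pseudo-differential Operators on the Sierpinski Gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the least regularity of a symbol $p$ that forces Calder\'on-Zygmund estimates for $p(-\Delta)$ on fractafolds built from the Sierpinski gasket. For a dilation invariant H\"older condition of order $s$, the standard kernel bound holds if and only if $s\ge s_*$, and the Calder\'on-Zygmund property holds if and only if $s>s_*$. The exponent $s_*$ is the root of an explicit pressure equation and is less than $1$. Any $s>s_*/2$ gives boundedness on $L^q$. Symbols of type $\rho$ have kernels that are smooth off the diagonal if and only if $\rho>1/(d+1)$, where $d$ is the resistance dimension. We also prove the conjecture of Ionescu, Rogers and Strichartz that operators of order $0$ with variable coefficients are Calder\'on-Zygmund operators.
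\end{abstract}

\maketitle

\section{Introduction}

This paper is about the regularity that a symbol $p$ needs in order for $p(-\Delta)$ to be a singular integral on a fractal. The main theorem of Ionescu, Rogers and Strichartz \cite[Theorem 3.6]{IRS} says that, under sub-Gaussian heat kernel bounds, if $\lambda^np^{(n)}(\lambda)$ is bounded for all $n$, then the kernel $K$ of $p(-\Delta)$ is smooth off the diagonal and
\begin{align}
|K(x,y)|&\lesssim R(x,y)^{-d},\label{size}\\
|\Delta_x^l\Delta_y^{n-l}K(x,y)|&\lesssim R(x,y)^{-d-n(d+1)},\qquad 0\le l\le n.\label{deriv}
\end{align}
Here $R$ is the resistance metric and $d$ is its dimension. For the basic example, the Sierpinski gasket, we determine the optimal H\"older hypothesis for \eqref{size} and the optimal type of symbol for smoothness off the diagonal.

The strongest earlier results that we know of rest on heat kernel bounds. On the gasket, the multiplier theorem of Duong, Ouhabaz and Sikora \cite{DOS} (see also \cite{Sik}) gives $L^q$ bounds for symbols with $s>\log3/(2\log 2)\approx0.79$ derivatives, and their weighted estimates lead to \eqref{size} for $s>\log3/\log2\approx1.58$. Smoothness off the diagonal for symbols of type $\rho$ is proved in \cite[Theorem 7.3]{IRS} for $\rho>1/(\gamma+1)$, where $\gamma$ is the exponent in the heat kernel bound. On the gasket this reads $\rho>1-\log2/\log5\approx0.57$. None of these three ranges turns out to be sharp.

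Section \ref{sec:back} fixes the setting, and Section \ref{sec:dec} expresses the resolvent through the normal derivatives of local eigenfunctions. In Section \ref{sec:crit} we define $s_*$ as the value of $s$ for which the operator
\begin{equation}\label{transfer}
\cL_sh(w)=\sum_{z(5-z)=w}\frac{|3-z|}{|5-2z|^{1+s}}\,h(z),\qquad h\in C[0,5],
\end{equation}
has spectral radius $1/3$. We prove that $0.68<s_*<0.92$. A numerical computation, which we do not use, gives $s_*\approx0.84$.

Our main result is Theorem \ref{thm:main} in Section \ref{sec:main}. The bound \eqref{size} holds for all symbols of H\"older order $s$ if and only if $s\ge s_*$, and all of them give Calder\'on-Zygmund operators if and only if $s>s_*$. In particular it suffices that $p$ and $\lambda p'$ be bounded. Corollary \ref{cor:Lq} gives $L^q$ bounds for $s>s_*/2$, a number below the exponent $1/2$ that is needed on the real line. For \eqref{deriv} with $n\ge1$ we locate the optimal order only up to the additive constant $s_*$, and we do not claim that $s_*/2$ is optimal.

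In Section \ref{sec:rho} we show that the exact range of types for smoothness off the diagonal is $\rho>1/(d+1)=1-\log3/\log5\approx0.32$.

Section \ref{sec:var} is not restricted to the gasket. It proves the conjecture in \cite[Section 9]{IRS} that operators of order $0$ with variable coefficients are Calder\'on-Zygmund operators, and it needs only H\"older continuity in the space variable. The argument is a short application of the freezing method of \cite{CM}. Bernicot and Frey \cite{BF} used that method to prove $L^q$ and off-diagonal bounds for such operators on general spaces.

The proofs on the gasket use spectral decimation \cite{FS}. Our formulas for the resolvent and the spectral measures are variants of those in \cite{IPRRS,Str03,ST}, and infinite products for normal derivatives appear in \cite{DRS}. Transfer operators were used to describe spectral measures on the gasket lattice by Quint \cite{Qui}. Bounding propagation through the complex dynamics of a renormalization map is an idea from quantum transport \cite{BS,DT}. The main new step is Proposition \ref{prop:key}, which says that, on average over the spectrum, eigenfunctions are nowhere larger than they are next to a junction point.

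\section{Background}\label{sec:back}

We follow the notation of \cite{Kig,Str}. The gasket $SG$ has contractions $F_0,F_1,F_2$, boundary $V_0=\{q_0,q_1,q_2\}$, vertex sets $V_n$, standard probability measure $\mu$ and standard energy $\E$. If $u$ is continuous and $\frac325^n\Delta_nu$ converges uniformly to a continuous function, where $\Delta_nu(x)=\sum_{y\sim_nx}(u(y)-u(x))$ on $V_n\setminus V_0$, then the limit is $\Delta u$. The normal derivative at $q_i$ is the limit of $(5/3)^n\sum_{y\sim_nq_i}(u(q_i)-u(y))$.

Until Section \ref{sec:var}, $X$ is one of the following spaces without boundary: a connected compact fractafold, made from finitely many copies of $SG$ by identifying boundary points of different copies in pairs, or an infinite blow-up of $SG$. A \emph{level} is an integer $m\ge1$ in the first case and any integer in the second. An $m$-cell has measure $3^{-m}$ and side $2^{-m}$, and each of its vertices lies in exactly one other $m$-cell. We have $(5/3)^d=3$ and $(5/3)^{d+1}=5$, and resistance balls of radius $r\le\operatorname{diam}X$ have measure $\sim r^d$. Write $|x-y|$ for the geodesic distance. For $x\ne y$ let $k(x,y)$ be the least level $k$ with $|x-y|>2^{1-k}$. Then $R(x,y)\sim(3/5)^{k(x,y)}$.

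Let $\Sigma$ be the spectrum of $-\Delta$. As in \cite{IRS}, symbols are functions on $(0,\infty)$, and we set $p(0)=0$. The heat kernel is continuous, and it is $O(t^{-d/(d+1)})$, for $t\le1$ if $X$ is compact \cite{BP}. Hence there are measures $\nu_{xy}$ on $\Sigma$ such that, for bounded $p$ with bounded support, $p(-\Delta)$ has the continuous kernel $K_p(x,y)=\int p\,d\nu_{xy}$, and
\begin{equation}\label{nu}
|\nu_{xy}|((0,\lambda])\lesssim\lambda^{d/(d+1)},\qquad \int|K_p(x,y)|^2d\mu(y)=\int|p|^2d\nu_{xx}.
\end{equation}
The kernel of $(-\Delta-\lambda)^{-1}$ is $G_\lambda(x,y)=\int(t-\lambda)^{-1}d\nu_{xy}(t)$. If $|p|\le1$ and $p$ is supported in $(0,C\varrho^{-d-1}]$, then \eqref{nu} and the inequality $|u(x)-u(x')|^2\le R(x,x')\E(u)$ give
\begin{equation}\label{trivial}
|K_p(x,y)|\lesssim\varrho^{-d},\qquad |K_p(x,y)-K_p(x',y)|\lesssim\varrho^{-d}\bigl(R(x,x')/\varrho\bigr)^{1/2}.
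\end{equation}

\begin{defn}
For $s>0$ the class $\cS^s$ consists of the symbols with
\[
\|p\|_s=\sup_{t>0}\|p(t\,\cdot)\|_{C^s[1,2]}<\infty,
\]
where $C^s$ is the H\"older space. An $L^2$ bounded operator is a \emph{Calder\'on-Zygmund operator} if off the diagonal it has a kernel that satisfies \eqref{size} and, for some $\eta>0$ and all $R(x,x')\le R(x,y)/2$,
\[
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\lesssim R(x,x')^\eta R(x,y)^{-d-\eta}.
\]
\end{defn}

The following lemma is standard.

\begin{lem}\label{lem:CZ}
Let $\varrho_j$ be a geometric sequence and let $p=\sum p_j$, where $\sum|p_j|\lesssim1$ and $p_j$ is supported in $(0,C\varrho_j^{-d-1}]$. If $|K_{p_j}(x,y)|\lesssim\varrho_j^{-d}(1+R(x,y)/\varrho_j)^{-d-\varepsilon}$ for some $\varepsilon>0$, then $p(-\Delta)$ is a Calder\'on-Zygmund operator.
\end{lem}

\begin{proof}
Summation gives \eqref{size}. For $R(x,x')\le R(x,y)/2$, a geometric mean of the hypothesis and \eqref{trivial} bounds $|K_{p_j}(x,y)-K_{p_j}(x',y)|$ by a multiple of
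\[
\varrho_j^{-d}\bigl(R(x,x')/\varrho_j\bigr)^{\eta}\bigl(1+R(x,y)/\varrho_j\bigr)^{-(1-2\eta)(d+\varepsilon)}.
\]
Take $\eta>0$ with $(1-2\eta)(d+\varepsilon)>d+\eta$ and sum in $j$. The kernels are symmetric, so the same bound holds in the second variable.
\end{proof}

\section{Spectral decimation and the resolvent}\label{sec:dec}

Let $Q(z)=z(5-z)$, with inverse branches $\phi_\pm(w)=\frac12(5\pm\sqrt{25-4w})$, and let $D=\{|w-3|<3.2\}$. On the larger disc $\{|w-3|<3.25\}$ the maps $\phi_\pm$ are univalent, and their images are disjoint subsets of $\{|z-5/2|<2.55\}\subset D$. They map $[0,6]$ onto $[3,5]$ and $[0,2]$, and $\phi_+(4)=4$.

\begin{lem}\label{lem:exp}
If $\phi$ is a composition of $n$ maps $\phi_\pm$, then $5^{-n}\le|\phi'(4)|\le3^{-n}$, and $|\phi'(w)|\sim|\phi'(4)|$ for $w\in\overline D$.
\end{lem}

\begin{proof}
The last claim is Koebe's distortion theorem. Let $\zeta_0=4$, $\zeta_i=\phi_\pm(\zeta_{i-1})$ and $\delta_i=|Q'(\zeta_i)|\le5$. Then $\delta_1=3$ and $\delta_{i+1}^2=15\pm2\delta_i$. If $\delta_{i+1}<3$, then $\delta_i>3$ and $(\delta_i\delta_{i+1})^2=\delta_i^2(15-2\delta_i)\ge81$, because $\delta^2(15-2\delta)$ increases on $[3,5]$. Pairing each factor below $3$ with its predecessor gives $\delta_1\cdots\delta_n\ge3^n$.
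\end{proof}

Let $\Phi$ be the entire function with $\Phi(5\lambda)=Q(\Phi(\lambda))$, $\Phi(0)=0$ and $\Phi'(0)=2/3$. Its local inverse $\Psi=\frac32\lim5^n\phi_-^{\circ n}$ is univalent on the larger disc and increasing on its real diameter. Put
\[
z_m=z_m(\lambda)=\Phi(5^{-m}\lambda),\qquad \tau_m(\lambda)=2\cdot3^{-m}\lambda\prod_{i>m}(1-z_i/3),
\]
so that $z_{m-1}=Q(z_m)$. For $m<j$ let $\Omega_{m,j}$ be the set of maps
\[
\omega=5^j\Psi\circ\phi_{\epsilon_j}\circ\dots\circ\phi_{\epsilon_{m+1}},\qquad\epsilon_j=+,\quad\epsilon_{j-1},\dots,\epsilon_{m+1}\in\{+,-\}.
\]
If $\lambda=\omega(w)$, then $z_m=w$ and $z_i=\phi_{\epsilon_i}(z_{i-1})$ for $i>m$, where $\epsilon_i=-$ for $i>j$. Conversely, suppose that $z_m(\lambda)\in D$. Since $z_i\to0$, either $\lambda=5^m\Psi(z_m)$, or $\lambda=\omega(z_m)$ for a unique $j>m$ and $\omega\in\Omega_{m,j}$. In particular $\lambda$ is real if $z_m\in[0,6]$. The intervals $U_\omega=\omega([0,6])$, $\omega\in\Omega_{m,j}$, are disjoint subsets of $U_j=5^j\Psi([3,5])$.

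For $\omega\in\Omega_{m,j}$ write $\zeta_i=z_i(\omega(4))$ and
\[
r_\omega=\prod_{i=m+1}^j|Q'(\zeta_i)|^{-1},\qquad t_\omega=\prod_{i=m+1}^j|3-\zeta_i|.
\]
Let $W=\{w\in\overline D:|w-6|\ge1/5\}$, a set that contains $\partial D$ and $[0,5]$. If $\lambda=\omega(w)$ with $w\in W$, then $|z_i-\zeta_i|\lesssim3^{m-i}$ by Lemma \ref{lem:exp}. Also $|3-z_i|\gtrsim1$, because $(2-z_i)(3-z_i)=6-z_{i-1}$. So $\prod_{i=m+1}^j|3-z_i|\sim t_\omega$. Since $|\lambda|\sim5^j$ and $|z_i|\lesssim5^{j-i}$ for $i>j$, we obtain
\begin{equation}\label{sizes}
5^{m-j}\le r_\omega\le3^{m-j},\qquad|\omega'(w)|\sim5^jr_\omega,\qquad\left|\frac{\omega'(w)}{\tau_m(\omega(w))}\right|\sim3^j\frac{r_\omega}{t_\omega}.
\end{equation}

Next we parametrize local eigenfunctions. For $c=(c_0,c_1,c_2)\in\mathbb C^3$ put $\sigma(c)=c_0+c_1+c_2$ and
\[
b_i(z,c)=zc_i-2\sigma(c),\qquad(A_i(z)c)_i=(3-z)c_i,\qquad(A_i(z)c)_l=c_l-c_i\quad(l\ne i).
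\]
Direct computation shows that, for $\{i,l,l'\}=\{0,1,2\}$,
\begin{gather}
b_i(z,A_i(z)c)=b_i(Q(z),c),\qquad b_l(z,A_i(z)c)=(z-2)(c_i+c_l)-2c_{l'},\label{id1}\\
(4-z)b_i(z,c)-2b_l(z,c)-2b_{l'}(z,c)=z(6-z)c_i.\label{id2}
\end{gather}

\begin{lem}\label{lem:local}
There is a solution $u_{\lambda,c}$ of $-\Delta u=\lambda u$ on $SG$, entire in $\lambda$ and linear in $c$, with value $b_i(z_0,c)$ and normal derivative $\tau_0(\lambda)c_i$ at $q_i$, such that $u_{\lambda,c}\circ F_i=u_{\lambda/5,A_i(z_1)c}$. For $\lambda$ in a bounded set its oscillation on any $n$-cell is $\lesssim(3/5)^n|c|$.
\end{lem}

\begin{proof}
Attach the vector $c'=A_{i_n}(z_n)\cdots A_{i_1}(z_1)c$ to the cell $F_{i_1}\cdots F_{i_n}(SG)$, and give $u$ the values $b_i(z_n,c')$ at its vertices. This is consistent by \eqref{id1}. Two $n$-cells have opposite components of $c'$ at a common vertex: this is so at the level where the vertex appears, and afterwards both are multiplied by the same factors. Adding \eqref{id2} over the two cells gives $-\Delta_nu=z_nu$ on $V_n\setminus V_0$.

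The matrix $A_i(0)$ preserves $\sigma$, is symmetric with eigenvalues $3$ and $1$ on the plane $\sigma=0$, and moves $(1,1,1)$ by a vector of length $\sqrt6$. So it has norm $3$ with respect to $|c_\perp|+|\sigma(c)|$, where $c_\perp$ is the projection on that plane. As $z_n=O(5^{-n})$, it follows that $|c'|\lesssim3^n|c|$. The differences of $u$ between vertices of an $n$-cell are therefore $z_n(c'_i-c'_l)=O((3/5)^n|c|)$. Thus $u$ extends continuously, satisfies the oscillation bound and is entire in $\lambda$. Since $\frac325^nz_n\to\lambda$, we have $-\Delta u=\lambda u$. Finally, on the $n$-cell at $q_i$ we have $c'_i=c_i\prod_{l\le n}(3-z_l)$, and \eqref{id2} gives $2b_i-b_l-b_{l'}=\frac12z_n((6-z_n)c_i'+u(q_i))$. Multiply by $(5/3)^n$ and let $n\to\infty$.
\end{proof}

Fix a level $m$, and let $\mathcal H_m$ be the $\ell^2$ space of pairs $(C,v)$, where $v$ is a vertex of the $m$-cell $C$. A vector $c\in\mathcal H_m$ defines a function $u_c$, given on each cell by a copy of $u_{5^{-m}\lambda,c(C,\cdot)}$. Its normal derivatives are $\tau_m(\lambda)c$. For each $x$ choose an $m$-cell $C_x\ni x$, and define $\ell_\lambda(x)\in\mathcal H_m$, supported on the pairs $(C_x,v)$, by $u_c(x)=\ell_\lambda(x)\cdot c$. The dot product is bilinear.

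Let $\Pi$ be the orthogonal projection onto the vectors that take opposite values on the two pairs at each vertex. Let $J$ act on each cell as the $3\times3$ matrix of ones, and put $L_m=2\Pi J\Pi$. Write $J=SS^*$, where $S$ copies a function of $C$ to the pairs $(C,v)$. Then $L_m$ has the same norm as $2S^*\Pi S$, which is the Laplacian of the graph of $m$-cells. The edges of this graph split into disjoint triangles and a perfect matching, so $0\le L_m\le3+2=5$. Let $E_m$ be the spectral resolution of $L_m$.

The operator $L_m$ links only pairs whose vertices lie in a common cell. The Neumann series in $(L_m-3)/(w-3)$ therefore shows that the entry of $(L_m-w)^{-1}\Pi$ between $(C,v)$ and $(C',v')$ is
\begin{equation}\label{CT}
O\bigl((3/3.2)^{2^m|v-v'|}\bigr),\qquad w\in\partial D.
\end{equation}

\begin{prop}\label{prop:res}
Let $G^N_\lambda(x,y)$ be the Neumann resolvent kernel of $C_x$ if $C_x=C_y$, and $0$ otherwise. For nonreal $\lambda$,
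\begin{equation}\label{res}
G_\lambda(x,y)=G_\lambda^N(x,y)+\tau_m(\lambda)^{-1}\,\ell_\lambda(x)\cdot(L_m-z_m)^{-1}\Pi\ell_\lambda(y).
\end{equation}
Moreover
\begin{equation}\label{spec}
\Sigma\subset\{\lambda:z_m\in[0,5]\}\cup\bigcup_{i>m}\{\lambda:z_i=3\}.
\end{equation}
If $\omega\in\Omega_{m,j}$, $p$ is bounded, and either $C_x\neq C_y$ or $p(\omega(0))=0$, then
\begin{equation}\label{meas}
\int_{\omega([0,5])}p\,d\nu_{xy}=\int_{[0,5]}p(\omega(w))\frac{\omega'(w)}{\tau_m(\omega(w))}\,\ell_{\omega(w)}(x)\cdot dE_m(w)\Pi\ell_{\omega(w)}(y).
\end{equation}
\end{prop}

\begin{proof}
By the Gauss-Green formula, the Neumann resolvent kernel of $C_y$ with pole at $y$ has boundary values $\ell_\lambda(y)/\tau_m$. Extend it by zero and add $u_c$, where $c=\Pi c$. The sum $g$ has boundary values $\ell_\lambda(y)/\tau_m+(z_m-2J)c$, and it is continuous exactly when $\Pi$ annihilates this vector. This means that $(L_m-z_m)c=\Pi\ell_\lambda(y)/\tau_m$. For this $c$, the function $g$ is square integrable and has finite energy, and the normal derivatives of $u_c$ cancel at each vertex. Hence $\E(g,f)-\lambda\int gf\,d\mu=f(y)$ for all $f$ in the form domain, which proves \eqref{res}.

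Every Neumann eigenvalue of an $m$-cell has $z_m=0$, or $z_i=3$ for some $i>m$ (\cite{FS}; see the list in \cite[Section 2.2]{ST}). So the right side of \eqref{res} is holomorphic outside the closed set in \eqref{spec}, and \eqref{spec} follows. Since $Q(3)=6$, no point of $\omega([0,5])$ has $z_i=3$ with $i>m$. Near that interval, then, $\tau_m\ne0$, and $G^N_\lambda$ can have a pole only at $\omega(0)$. For $g$ holomorphic near the interval and $w\in[0,5]$, the function
\[
\lambda\mapsto\frac{g(\lambda)}{w-z_m(\lambda)}-\frac{g(\omega(w))\,\omega'(w)}{\omega(w)-\lambda}
\]
is holomorphic there too. Stieltjes inversion now gives \eqref{meas}.
\end{proof}

Because $6\notin\phi_\pm(\overline D)$, \eqref{spec} also shows that $\Sigma\cap\omega(\overline D)\subset\omega([0,5]\cup\{6\})$.

\section{The critical exponent}\label{sec:crit}

Let $\Theta(s)=\lim\|\cL_s^n1\|_\infty^{1/n}$ be the spectral radius of the operator \eqref{transfer}. For $w\in[0,5]$ write $\delta=\sqrt{25-4w}\in[\sqrt5,5]$ and $z_\pm=\phi_\pm(w)=(5\pm\delta)/2$. Then $25-4z_\pm=15\mp2\delta$ and
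\[
\cL_sh(w)=\delta^{-s}\Bigl(\frac{\delta+1}{2\delta}h(z_-)+\frac{\delta-1}{2\delta}h(z_+)\Bigr).
\]
Thus $\Theta(0)=1$. By Lemma \ref{lem:exp}, $5^{-\varepsilon}\Theta(s)\le\Theta(s+\varepsilon)\le3^{-\varepsilon}\Theta(s)$ for $\varepsilon>0$.

\begin{defn}
The \emph{critical exponent} $s_*$ is the unique solution of $\Theta(s)=1/3$.
\end{defn}

\begin{lem}\label{lem:h}
We have $\log3/\log5\le s_*<0.92$. There is a positive continuous function $h$ on $[0,5]$ with $3\cL_{s_*}h=h$ and $\max h\le2.6\min h$.
\end{lem}

\begin{proof}
The lower bound follows from $\Theta(s)\ge5^{-s}$. For $g=\delta^{-s}$ we have
\[
\frac{\cL_sg}{g}\le\tfrac35(15+2\delta)^{-s/2}+\tfrac25(15-2\delta)^{-s/2}\le\max\bigl(15^{-s/2},\ \tfrac355^{-s}+\tfrac255^{-s/2}\bigr),
\]
by convexity on $0\le\delta\le5$. At $s=0.92$ the maximum is less than $0.328$, so $s_*<0.92$.

Now let $s=s_*\in(2/3,0.92)$. Consider the convex cone of positive Lipschitz functions $h$ for which $f=h'/h$ satisfies $0\le\delta^2f\le5s/2$ almost everywhere. Its members are increasing, and $h(5)/h(0)\le5^{5s/8}<2.6$. Put
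\begin{equation}\label{pi}
H=\frac{h(z_+)}{h(z_-)}\in[1,2.6],\qquad\pi_+=\frac{(\delta-1)H}{\delta+1+(\delta-1)H},\qquad\pi_-=1-\pi_+.
\end{equation}
The logarithmic derivative $\tilde f$ of $\cL_sh$ satisfies
\[
\delta^2\tilde f=2s+\delta\bigl(\pi_-f(z_-)-\pi_+f(z_+)\bigr)-\frac{2(H-1)}{\delta+1+(\delta-1)H}.
\]
Hence $\delta^2\tilde f\le2s+\frac{5s\delta}{2(15+2\delta)}\le\frac{5s}2$. Since $H\le3$ we have $\pi_+\le2/3$ and
\[
\delta^2\tilde f\ge2s-\frac{5s\delta}{3(15-2\delta)}-\frac2{2\delta-1}.
\]
The right side is concave on $[2,5]$, and it is nonnegative at both ends because $s\ge2/3$. So $\cL_s$ preserves the cone. The section $h(0)=1$ is compact and convex in $C[0,5]$, and Schauder's theorem gives an eigenfunction in it. The eigenvalue of a strictly positive eigenfunction is the spectral radius.
\end{proof}

From now on $h$ is this eigenfunction. The probabilities in \eqref{pi} are then
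\begin{equation}\label{pi2}
\pi_\pm=\frac{3\,|3-z_\pm|\,h(z_\pm)}{|Q'(z_\pm)|^{1+s_*}\,h(w)}.
\end{equation}
For $0<z<5$ and $\{i,l,l'\}=\{0,1,2\}$ define
\[
M_{z,i}(c)=\frac{2|c_l-c_{l'}|^2}{6-z}+\frac{|b_i(z,c)|^2}{z(6-z)},\qquad N_z(c)=|c_i|^2+M_{z,i}(c).
\]
Expanding gives $(6-z)N_z(c)=4|c|^2+(4/z-2)|\sigma(c)|^2$. So $N_z$ does not depend on $i$, and $|c|^2\le3N_z(c)$. Also
\begin{equation}\label{switch}
N_z(c)\lesssim M_{z,i}(c)+M_{z,l}(c)\qquad(i\ne l).
\end{equation}
Indeed, the right side controls $|b_i|^2$ and all the squared differences of the components of $c$, and $(z-6)c_i=b_i+2(c_l-c_i)+2(c_{l'}-c_i)$.

\begin{lem}\label{lem:step}
There is $\kappa>0$ such that, for $0<w<5$, $c\in\mathbb C^3$ and $i\in\{0,1,2\}$, the vectors $c^\pm=A_i(z_\pm)c/(3-z_\pm)$ satisfy $c_i^\pm=c_i$ and
\[
\pi_+M_{z_+,i}(c^+)+\pi_-M_{z_-,i}(c^-)\le(1-\kappa)M_{w,i}(c).
\]
\end{lem}

\begin{proof}
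The map $A_i(z_\pm)$ does not change $c_l-c_{l'}$, and by \eqref{id1} it does not change the value of $b_i$. Recall that $w=z(5-z)$ and $6-w=(2-z)(3-z)$ for $z=z_\pm$. So the two terms of $M_{w,i}(c)$ are multiplied by
\[
X_1=\sum_\pm\pi_\pm\frac{2-z_\pm}{(3-z_\pm)(6-z_\pm)},\qquad X_2=\sum_\pm\pi_\pm\frac{(2-z_\pm)(5-z_\pm)}{(3-z_\pm)(6-z_\pm)}.
\]
With $Z=\delta+1+(\delta-1)H$, substitution gives
\[
Z(1-X_1)=\frac{(\delta+3)^2}{7+\delta}-H\frac{(\delta-3)^2}{7-\delta},\qquad Z(1-X_2)=\frac{4(\delta+3)}{7+\delta}-H\frac{4(3-\delta)}{7-\delta}.
\]
On $[\sqrt5,5]$ we have $\delta+3\ge4|\delta-3|$ and $(7-\delta)/(7+\delta)\ge1/6$, so the first expression is positive for $H<8/3$. The second is clearly positive if $\delta\ge3$. If $\delta<3$, then $(\delta+3)/(3-\delta)>6.8$ and $(7-\delta)/(7+\delta)>0.4$, so it is again positive for $H<8/3$. Since $H\le2.6$, compactness gives a uniform $\kappa$.
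\end{proof}

For a level $m<j$, $x\in X$ and $w\in\overline D$ put
\[
\beta_{m,j}(x,w)=3^{j-m}\sum_{\omega\in\Omega_{m,j}}\frac{r_\omega^{1+s_*}}{t_\omega}\,|\ell_{\omega(w)}(x)|^2.
\]

\begin{prop}\label{prop:key}
$\sum_{j>m}\beta_{m,j}(x,w)\lesssim1$, uniformly in $m$, $x$ and $w$.
\end{prop}

\begin{proof}
By scaling we may take $m=0$ and $x\in SG$, with address $i_1i_2\dots$. It suffices to bound the sum with $|u_{\omega(w),c}(x)|^2$ in place of $|\ell_{\omega(w)}(x)|^2$, for a fixed unit vector $c$.

Let $\zeta_0=4$ and $\zeta_n=\phi_{\epsilon_n}(\zeta_{n-1})\in(0,5)$, where the sign $\epsilon_n$ is chosen at random with the probabilities \eqref{pi2} at the point $\zeta_{n-1}$. Using the same signs, put $z_0=w$, $z_n=\phi_{\epsilon_n}(z_{n-1})$ and
\[
c^{(0)}=c,\qquad c^{(n)}=\frac{A_{i_n}(z_n)c^{(n-1)}}{3-\zeta_n}.
\]
Define $a_n=\mathbb E\,N_{\zeta_n}(c^{(n)})$ and $a_n^\perp=\mathbb E\,M_{\zeta_n,i_{n+1}}(c^{(n)})$. Let $n(j)\le\infty$ be the number of consecutive letters equal to $i_{j+1}$, starting from $i_{j+1}$.

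The signs of $\omega\in\Omega_{0,j}$ occur with probability $\sim3^jr_\omega^{1+s_*}t_\omega$. Apply Lemma \ref{lem:local} on the $j$-cell of $x$, where the spectral parameter $\Psi(z_j)$ is bounded. It gives
\[
\frac{|u_{\omega(w),c}(x)|}{t_\omega}\le|b_{i_{j+1}}(z_j,c^{(j)})|+C(3/5)^{n(j)}|c^{(j)}|.
\]
As $|z_j-\zeta_j|\lesssim3^{-j}$, the sum to be estimated is at most a multiple of
\begin{equation}\label{goal}
\sum_{j\ge0}a_j^\perp+\sum_{j\ge0}9^{-j}a_j+\sum_{j\ge0}(3/5)^{2n(j)}a_j.
\end{equation}

We first compare the two orbits. The map $\phi=\phi_{\epsilon_n}\circ\dots\circ\phi_{\epsilon_1}$ is monotone from $[0,5]$ into $[0,5]$. So by Lemma \ref{lem:exp}, $\zeta_n=\phi(4)\gtrsim|\phi'(4)|$ and $|z_n-\zeta_n|\lesssim|\phi'(4)|\le3^{-n}$. The vector $c^{(n)}$ differs from $A_{i_n}(\zeta_n)c^{(n-1)}/(3-\zeta_n)$ in one component, by $O(|z_n-\zeta_n||c^{(n-1)}|)$. Since $N_\zeta(c)\lesssim|c|^2/\zeta$, the value of $N_{\zeta_n}$ on this difference is $\lesssim3^{-n}N_{\zeta_{n-1}}(c^{(n-1)})$. Lemma \ref{lem:step} and the triangle inequality now give
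\begin{gather}
a_n\le(1+C3^{-n/2})a_{n-1}-\kappa a_{n-1}^\perp,\label{super}\\
\mathbb E\,M_{\zeta_n,i_n}(c^{(n)})\lesssim a_{n-1}^\perp+3^{-n}a_{n-1}.\label{super2}
\end{gather}
By \eqref{super}, $a_j\lesssim a_n\lesssim1$ for $j\ge n$, and $\sum a_n^\perp\lesssim1$. This bounds the first two sums in \eqref{goal}.

For the third, split the address into maximal runs of equal letters. A run occupying the positions $n+1,\dots,n'$ contributes $\sum_{j=n}^{n'-1}(3/5)^{2(n'-j)}a_j\lesssim a_n$, and an infinite run contributes nothing. Here either $n=0$ or $i_n\ne i_{n+1}$. In the second case \eqref{switch} and \eqref{super2} give $a_n\lesssim a_{n-1}^\perp+a_n^\perp+3^{-n}$, which is summable.
\end{proof}

\section{Symbols of limited regularity}\label{sec:main}

By \eqref{spec}, the intervals $U_j$ cover $\Sigma\setminus\{0\}$ as $j$ runs over the levels, provided that in the compact case we enlarge $U_1$ to $(0,5\Psi(5)]$. Let $K_j$ be the kernel of $(p1_{U_j})(-\Delta)$. The kernel of $p(-\Delta)$ is $K=\sum K_j$, and
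\begin{equation}\label{termwise}
\Delta_x^l\Delta_y^{n-l}K_j=(-1)^nK_{\lambda^np1_{U_j}}.
\end{equation}
Write $[p]_{j,s}=\|p(5^j\,\cdot)\|_{C^s(\Psi([3,5]))}$. The positive results follow from one estimate.

\begin{prop}\label{prop:master}
Let $s\ge s_*$, $x\ne y$ and $k=k(x,y)$. There are numbers $\theta_j(x,y)\ge0$, independent of $p$, with $\sum_{j>k}\theta_j(x,y)\le1$ and
\[
|K_j(x,y)|\lesssim3^k\,3^{-(s-s_*)(j-k)}\,\theta_j(x,y)\,[p]_{j,s}\qquad(j>k).
\]
\end{prop}

\begin{proof}
We begin with a decomposition that is valid for every $s>0$. Assume $[p]_{j,s}\le1$. For $\omega\in\Omega_{m,j}$ choose a polynomial $T_\omega$ of degree at most $s+1$ that agrees with $p$ at $\omega(0)$ and $\omega(6)$ and satisfies $|p-T_\omega|\lesssim r_\omega^s$ on $U_\omega$. A Taylor polynomial with a linear correction will do. If $m<j-1$, write $\omega=\hat\omega\circ\phi_\pm$ with $\hat\omega\in\Omega_{m+1,j}$ and put $P_\omega=T_\omega-T_{\hat\omega}$. If $m=j-1$, put $P_\omega=T_\omega$. Then $|P_\omega|\lesssim r_\omega^s$ on $U_\omega$. The degree is bounded and $\operatorname{diam}\omega(\overline D)\lesssim|U_\omega|$, so the same bound holds on $\omega(\overline D)$.

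For any level $k'<j$ we have, on $\Sigma\cap U_j$,
\begin{equation}\label{tele}
p=\sum_{m=k'}^{j-1}\sum_{\omega\in\Omega_{m,j}}P_\omega1_{U_\omega}+p^{\mathrm{rem}},\qquad p^{\mathrm{rem}}=\sum_{\omega\in\Omega_{k',j}}(p-T_\omega)1_{\omega([0,5])}.
\end{equation}
Indeed, by \eqref{spec} a point of $\Sigma\cap U_j$ either lies in $\omega([0,5])$ for some $\omega\in\Omega_{k',j}$, or equals $\omega(6)$ for some $\omega\in\Omega_{m,j}$ with $m\ge k'$. In both cases the double sum telescopes to $T_\omega$, and in the second case $T_\omega=p$ at the point.

Let $I_m(x,y)$ be the kernel of the $m$th term of \eqref{tele}, and suppose $m\ge k$. Then $C_x\ne C_y$, and vertices $v$ of $C_x$ and $v'$ of $C_y$ satisfy $2^m|v-v'|\ge2^{m-k+1}-2$. By Cauchy's formula,
\[
I_m(x,y)=-\frac1{2\pi i}\sum_{\omega\in\Omega_{m,j}}\oint_{\partial D}P_\omega(\omega(w))\,G_{\omega(w)}(x,y)\,\omega'(w)\,dw.
\]
Inserting \eqref{res}, \eqref{CT} and \eqref{sizes} gives, for some $c>0$,
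\begin{equation}\label{Im}
|I_m(x,y)|\lesssim3^me^{-c2^{m-k}}\max_{\omega\in\Omega_{m,j}}r_\omega^{s-s_*}\int_{\partial D}\bigl(\beta_{m,j}(x,w)+\beta_{m,j}(y,w)\bigr)|dw|.
\end{equation}

Now let $s\ge s_*$ and $k'=k$. The maximum in \eqref{Im} is at most $3^{-(s-s_*)(j-m)}$, so the factor in front of the integral is $\lesssim3^k3^{-(s-s_*)(j-k)}2^{k-m}$. By \eqref{meas} and \eqref{sizes}, the kernel of $p^{\mathrm{rem}}(-\Delta)$ is bounded by a multiple of
\[
3^k3^{-(s-s_*)(j-k)}\int_{[0,5]}\bigl(\beta_{k,j}(x,w)+\beta_{k,j}(y,w)\bigr)\,d\xi(w).
\]
Here $\xi$ is the sum of the total variations of the nine entries of $E_k\Pi$ between $C_x$ and $C_y$. It has mass at most $9$ and does not depend on $j$. Let $\theta_j$ be a small constant times the sum of this last integral and the integrals in \eqref{Im} weighted by $2^{k-m}$. Proposition \ref{prop:key} gives $\sum_j\theta_j\le1$.
\end{proof}

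For the negative results we construct test symbols. In one copy of $SG$ in $X$ take the $1$-cells $C=F_0(SG)$ and $C'=F_2(SG)$ and the vertices $v=F_0q_1$ and $v'=F_0q_2\in C\cap C'$. Let $A\subset C$ and $B\subset C'$ be the $2$-cells at $v$ and $v'$, which are disjoint. For $j\ge2$ let $x_0=v,x_1,x_2$ be the vertices of the $j$-cell of $C$ at $v$, and let $y_0=v',y_1,y_2$ be those of the $j$-cell of $C'$ at $v'$. Put $g_0(\lambda)=4-z_j(\lambda)$ and $g_1=g_2=-2$.

\begin{lem}\label{lem:test}
For $\omega\in\Omega_{1,j}$ there is a smooth symbol $p_\omega$, supported in $\omega((-0.1,5.1))$, such that $|p_\omega^{(n)}|\le C_n(5^jr_\omega)^{-n}$ for all $n\ge0$ and
\[
\sum_{a,b=0}^2K_{g_ag_bp_\omega}(x_a,y_b)=-\tfrac12\,3^jr_\omega t_\omega.
\]
\end{lem}

\begin{proof}
Let $e,e'\in\mathcal H_1$ be the unit vectors at $(C,v)$ and $(C',v')$. By \eqref{id2},
\[
\sum_ag_a\ell_\lambda(x_a)=Y(\lambda)e,\qquad\sum_bg_b\ell_\lambda(y_b)=Y(\lambda)e',\qquad Y=z_j(6-z_j)\prod_{i=2}^j(3-z_i).
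\]
The holomorphic function $\Gamma(w)=\omega'(w)Y(\omega(w))^2/\tau_1(\omega(w))$ satisfies $|\Gamma|\sim3^jr_\omega t_\omega$ on $W$, by \eqref{sizes}. Fix $\chi\in C_c^\infty(-0.1,5.1)$ equal to $1$ on $[0,5]$, and set
\[
p_\omega(\omega(w))=3^jr_\omega t_\omega\,w\chi(w)/\Gamma(w).
\]
The derivative bounds follow from Cauchy's estimates. By \eqref{meas}, the sum equals $3^jr_\omega t_\omega\,e\cdot L_1\Pi e'$. The only cell on which both $\Pi e$ and $\Pi e'$ are nonzero is $C$, where their sums are $\frac12$ and $-\frac12$. So $e\cdot L_1\Pi e'=2\,\Pi e\cdot J\Pi e'=-\frac12$.
\end{proof}

\begin{thm}\label{thm:main}
Let $s>0$.
\begin{enumerate}
\item The kernel of $p(-\Delta)$ satisfies \eqref{size} for every $p\in\cS^s$ if and only if $s\ge s_*$. If $s<s_*$, there is $p\in\cS^s$ whose kernel is not even locally bounded off the diagonal.
\item The operator $p(-\Delta)$ is a Calder\'on-Zygmund operator for every $p\in\cS^s$ if and only if $s>s_*$.
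\item If $s\ge s_*+n(d+1)/d$ and $p\in\cS^s$, then \eqref{deriv} holds. The derivatives are taken in the sense of distributions, and they are continuous off the diagonal if the inequality is strict.
\end{enumerate}
The constants in the estimates are $\lesssim\|p\|_s$.
\end{thm}

\begin{proof}
Let $\|p\|_s\le1$ and $s\ge s_*+n(d+1)/d$ with $n\ge0$, so that $3^{s-s_*}\ge5^n$. Put $k=k(x,y)$. By \eqref{nu}, the terms \eqref{termwise} with $j\le k$ sum to $O(3^k5^{nk})$. Since $[\lambda^np]_{j,s}\lesssim5^{nj}$, Proposition \ref{prop:master} bounds the term with index $j>k$ by a multiple of $3^k5^{nk}\theta_j$. The series therefore converges absolutely, with sum $O(3^k5^{nk})=O(R(x,y)^{-d-n(d+1)})$. The convergence is locally uniform off the diagonal if $3^{s-s_*}>5^n$. This proves (3) and the sufficiency in (1). If $s>s_*$, Proposition \ref{prop:master} and \eqref{trivial} verify the hypothesis of Lemma \ref{lem:CZ} with $\varrho_j=(3/5)^j$ and $\varepsilon=d(s-s_*)$. This proves the sufficiency in (2).

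For the converses, let $s>0$ and consider $\sum_{\omega\in\Omega_{1,j}}r_\omega^sp_\omega$. The terms have disjoint supports on which $\lambda\sim5^j$, so this sum and its products with $g_ag_b$ are bounded in $\cS^s$ uniformly in $j$. Lemma \ref{lem:exp} gives
\[
\sum_{\omega\in\Omega_{1,j}}r_\omega^{1+s}t_\omega\sim\cL_s^{j-2}1(4)\sim\|\cL_s^{j-2}1\|_\infty\ge\Theta(s)^{j-2}.
\]
By Lemma \ref{lem:test}, one of the nine products is a symbol $p_j$ with
\begin{equation}\label{lower}
\|p_j\|_s\lesssim1,\qquad|K_{p_j}(x^j,y^j)|\gtrsim(3\Theta(s))^j,
\end{equation}
where the points $(x^j,y^j)\in A\times B$ tend to $(v,v')$.

Suppose that every $p\in\cS^s$ has a bounded kernel on $A\times B$. By the closed graph theorem the bound is $\lesssim\|p\|_s$. Each $K_{p_j}$ is continuous, so \eqref{lower} forces $3\Theta(s)\le1$, that is, $s\ge s_*$. This completes the proof of (1).

Finally suppose that every $p\in\cS^{s_*}$ gives a Calder\'on-Zygmund operator. The sets of $p$ whose kernels have norm at most $n$ in $C^{1/n}(A\times B)$ are closed, convex and symmetric, and they cover $\cS^{s_*}$. By Baire's theorem one of them contains a ball about $0$. The kernels $K_{p_j}$ are then equicontinuous on $A\times B$. But $K_{p_j}(v,v')\to0$ by Proposition \ref{prop:master}, which contradicts \eqref{lower}.
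\end{proof}

\begin{rem}
Applying \eqref{lower} to $(5^j/\lambda)^np_j$ shows that \eqref{deriv}, with a constant $\lesssim\|p\|_s$, requires $3\cdot5^n\Theta(s)\le1$. The fixed point $4$ gives $\Theta(s)\ge3^{-1-s}$, so $s\ge n(d+1)/d$ is necessary. Thus the coefficient of $n$ in (3) is optimal. We do not know whether the condition $3\cdot5^n\Theta(s)\le1$ is sufficient when $n\ge1$.
\end{rem}

\begin{cor}\label{cor:Lq}
If $s>s_*/2$ and $p\in\cS^s$, then $p(-\Delta)$ is of weak type $(1,1)$ and is bounded on $L^q(\mu)$ for $1<q<\infty$.
\end{cor}

\begin{proof}
Let $\|p\|_s\le1$. Fix $x$ and levels $k<j$. Put $n=j-k$ and $Z_k=\{y:k(x,y)=k\}$, so that $\mu(Z_k)\lesssim3^{-k}$. We use \eqref{tele} with $k'=k+\lfloor\eta n\rfloor$, where $\eta>0$ is small. The maximum in \eqref{Im} is at most $5^n$, so on $Z_k$
\[
\sum_{m=k'}^{j-1}|I_m(x,y)|\lesssim3^k15^n\exp(-c2^{\eta n-1})\lesssim3^{k-n}.
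\]
The symbol $p^{\mathrm{rem}}$ vanishes at the points $\omega(0)$. Hence \eqref{nu}, \eqref{meas} with $x=y$, and Proposition \ref{prop:key} give
\[
\int|K_{p^{\mathrm{rem}}}(x,y)|^2d\mu(y)=\int|p^{\mathrm{rem}}|^2d\nu_{xx}\lesssim3^{k'}3^{-(2s-s_*)(j-k')}.
\]
Choose $\eta$ with $\eta<(2s-s_*)(1-\eta)$. By the Cauchy-Schwarz inequality, $\int_{Z_k}|K_j(x,y)|\,d\mu(y)$ decays exponentially in $n$. With $\varrho_j=(3/5)^j$, it follows from this and \eqref{trivial} that for some $\varepsilon>0$
\begin{equation}\label{tail}
\int_{R(x,y)\ge r}|K_j(x,y)|\,d\mu(y)\lesssim(\varrho_j/r)^\varepsilon\qquad(r\ge\varrho_j).
\end{equation}
If $R(x,x')=t\varrho_j$ with $t\le1$, use \eqref{trivial} on the ball about $x$ of radius $2t^{-1/(4d)}\varrho_j$ and \eqref{tail} outside it. This gives
\[
\int|K_j(x,y)-K_j(x',y)|\,d\mu(y)\lesssim t^{1/4}+t^{\varepsilon/(4d)}.
\]
Using \eqref{tail} for the remaining $j$, we obtain
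\[
\sum_j\int_{R(x,y)\ge2R(x,x')}|K_j(x,y)-K_j(x',y)|\,d\mu(y)\lesssim1.
\]
So the finite sums of the $K_j$ satisfy H\"ormander's integral condition uniformly. They are also symmetric and uniformly bounded on $L^2$. The Calder\'on-Zygmund theorem on spaces of homogeneous type \cite[Chapter III]{CW} gives uniform weak $(1,1)$ and $L^q$ bounds for them, and these pass to their strong $L^2$ limit $p(-\Delta)$.
\end{proof}

\section{$\rho$-type symbols}\label{sec:rho}

For $\alpha\in\mathbb R$ and $0\le\rho\le1$, let $S^\alpha_\rho$ be the Fr\'echet space of smooth symbols with
\[
|\lambda^{\rho n}p^{(n)}(\lambda)|\le C_n(1+\lambda)^{\alpha/(d+1)}\qquad(n\ge0).
\]
A kernel is \emph{smooth off the diagonal} if all $\Delta_x^l\Delta_y^{l'}K$ are continuous there.

\begin{thm}\label{thm:rho}
For each $\alpha\in\mathbb R$, the kernel of $p(-\Delta)$ is smooth off the diagonal for every $p\in S^\alpha_\rho$ if and only if $\rho>1/(d+1)$.
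\end{thm}

\begin{proof}
Since $5^{1/(d+1)}=5/3$, the condition on $\rho$ says that $5^{1-\rho}<3$. Assume that it holds. For integers $s\ge1$, $n\ge0$ and $j\ge2$ we have
\[
[\lambda^np]_{j,s}\lesssim5^{j(n+\alpha/(d+1))}\,5^{(1-\rho)sj}.
\]
Given $n$, take $s$ so large that this bound times $3^{-(s-s_*)j}$ decays exponentially in $j$. By Proposition \ref{prop:master} for large $j$ and \eqref{nu} for the remaining $j$, the sum of the terms \eqref{termwise} converges locally uniformly off the diagonal. So $K$ is smooth there.

Now let $\rho\le1/(d+1)$. Lowering $\alpha$ shrinks the class, so we may assume $\alpha\le-d-1$. Then $p\mapsto K_p$ is continuous from $S^\alpha_\rho$ to the bounded continuous functions, by \eqref{nu}. Fix an integer $n>-\alpha/(d+1)$. If all these kernels were smooth off the diagonal, the closed graph theorem would show that $\sup_{A\times B}|\Delta_x^nK_p|$ is bounded on bounded subsets of $S^\alpha_\rho$.

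Take the map $\omega\in\Omega_{1,j}$ all of whose signs are $+$. Its orbit $\zeta_i$ is constantly $4$, so $r_\omega=3^{1-j}$ and $t_\omega=1$. Thus the sum in Lemma \ref{lem:test} equals $-3/2$. On the support of $p_\omega$ we have $5^jr_\omega\sim\lambda^{1/(d+1)}\gtrsim\lambda^\rho$. Hence the symbols
\[
5^{j\alpha/(d+1)}(5^j/\lambda)^ng_ag_bp_\omega,\qquad j\ge2,\quad a,b\in\{0,1,2\},
\]
form a bounded subset of $S^\alpha_\rho$. For each $j$, one of their kernels satisfies $|\Delta_x^nK(x_a,y_b)|\gtrsim5^{j(n+\alpha/(d+1))}$. This tends to infinity, a contradiction.
\end{proof}

\section{Operators with variable coefficients}\label{sec:var}

In this section $X$ is any compact fractafold in the setting of \cite[Section 9]{IRS}. That is, it has no boundary, it is based on a nested fractal, and its heat kernel has a sub-Gaussian upper bound. The relations $\mu(B(x,r))\sim r^d$, \eqref{nu} and \eqref{trivial} remain valid, and so does Lemma \ref{lem:CZ}.

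Call $s$ \emph{admissible} if the symbols $p\in\cS^s$ give Calder\'on-Zygmund operators with a fixed H\"older exponent and with constants $\lesssim\|p\|_s$. On the gasket the admissible exponents are exactly those with $s>s_*$, by Theorem \ref{thm:main}. In general all large integers $s$ are admissible. Indeed, the proof of \cite[Theorem 3.6]{IRS}, together with the integral estimate in \cite[Lemma 3.5]{IRS}, bounds the kernel of the smooth dyadic piece of $p$ at $\lambda\sim\varrho^{-d-1}$ by a multiple of $\|p\|_s\varrho^{-d}(1+R(x,y)/\varrho)^{-d-1}$ when $s$ is large. Lemma \ref{lem:CZ} then applies.

For a function $p(x,\lambda)$ write $p_x=p(x,\cdot)$. For finite linear combinations $f$ of eigenfunctions, define $p(x,-\Delta)f(x)=(p_x(-\Delta)f)(x)$.

\begin{thm}\label{thm:var}
Let $s$ be admissible and $\eta>0$. If $\|p_x\|_s\lesssim1$ and $\|p_x-p_{x'}\|_s\lesssim R(x,x')^\eta$, then $p(x,-\Delta)$ is a Calder\'on-Zygmund operator.
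\end{thm}

\begin{proof}
Let $\psi_n$ be a Borel nearest point map onto a maximal $2^{-n}$-separated subset of $(X,R)$, and let $T_n$ be the operator with symbol $p(\psi_n(x),\lambda)$. The operator $T_0$ involves finitely many multipliers and is bounded on $L^2$. We can write
\[
T_n-T_{n-1}=\sum_E1_E\,\sigma_E(-\Delta),\qquad\|\sigma_E\|_s\lesssim2^{-n\eta},
\]
where the sets $E$ partition $X$, have diameter $\lesssim2^{-n}$, and have $2^{-n}$-neighborhoods $E^*$ with bounded overlap. The operator $\sum_E1_E\sigma_E(-\Delta)1_{E^*}$ therefore has norm $\lesssim2^{-n\eta}$ on $L^2$. The rest of $T_n-T_{n-1}$ has a kernel bounded by a multiple of $2^{-n\eta}R(x,y)^{-d}1_{\{R(x,y)\ge2^{-n}\}}$, so its norm is $\lesssim n2^{-n\eta}$ by Schur's test. Hence $T_n$ converges in norm. The limit is $p(x,-\Delta)$, and its kernel is $K(x,y)=K_{p_x}(x,y)$.

The bound \eqref{size} and the regularity in $y$ are inherited from $K_{p_x}$. In the first variable,
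\[
K(x,y)-K(x',y)=\bigl(K_{p_{x'}}(x,y)-K_{p_{x'}}(x',y)\bigr)+K_{p_x-p_{x'}}(x,y).
\]
The first term has the required bound because $s$ is admissible. The second is $\lesssim R(x,x')^\eta R(x,y)^{-d}$, which suffices because $X$ is bounded.
\end{proof}

The conjecture of \cite[Section 9]{IRS} is a special case.

\begin{cor}
If $(\lambda\partial_\lambda)^n\Delta_x^lp(x,\lambda)$ is bounded for all $n,l\ge0$, then $p(x,-\Delta)$ is a Calder\'on-Zygmund operator.
\end{cor}

\begin{proof}
For $f=(\lambda\partial_\lambda)^np(\cdot,\lambda)$ we have $\E(f)\le\|f\|_2\|\Delta f\|_2\le C_n$, so $|f(x)-f(x')|^2\le C_nR(x,x')$. Thus Theorem \ref{thm:var} applies with $\eta=1/2$ and any large integer $s$.
\end{proof}

\end{document}
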